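\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[Sofic mean dimension and amenability]{A Characterization of Amenability by the Sofic Mean Dimension of Hard-Core Subshifts}
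\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an infinite sofic group $G$ is amenable if and only if the sofic mean dimension of actions of the lamplighter group $(\Z/2\Z)\wr G$ does not depend on the sofic approximation. For an infinite finitely generated linear group over $\overline{\Q}$, the same equivalence holds for actions of the group itself. Both statements also hold for topological sofic entropy.

In the non-amenable case a single hard-core subshift takes every value in $[0,1/2]$ as the approximation varies. Moreover, for each $\varepsilon>0$ a topologically mixing hard-core subshift takes every value in $[\varepsilon,1/2]$. The proof of the first theorem needs no free subgroup and no finite quotient of $G$, and it starts from an arbitrary sofic approximation.
\end{abstract}

\maketitle

\section{Introduction}

Mean dimension originates in the work of Gromov \cite{Gro99} and of Lindenstrauss and Weiss \cite{LW00}. Li \cite{Li13} defined it for a sofic group $\Gamma$ acting on a compact metrizable space $X$. His invariant $\mdim_\Sigma(X)$ is computed along a sofic approximation $\Sigma$ of $\Gamma$, as is the topological sofic entropy $h_\Sigma(X)$ of Kerr and Li \cite{KL13}.

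When $\Gamma$ is amenable, the choice of $\Sigma$ is irrelevant for both invariants \cite{KL13,Li13,JQ24}. For other groups it can matter. Carderi \cite{Car15} showed this for the entropy of profinite actions of free groups and of some Kazhdan groups, with one of the two values equal to $-\infty$. Airey, Bowen and Lin \cite{ABL22} obtained two positive topological entropies over a free product of cyclic groups. Li and Liu \cite{LL26} obtained two positive mean dimensions for a hard-core subshift over $F_2$, which answered \cite[Remark 2.7]{Li13}.

The examples in \cite{ABL22,LL26} use a free product structure, which allows the permutation attached to each generator to be chosen at random. They leave open whether the dependence comes from this freedom or from non-amenability itself. We show that non-amenability alone is enough, once lamps are attached to the group. For linear groups over number fields no lamps are needed.

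Let $\Gamma$ be a countable sofic group and let $S\subseteq\Gamma\setminus\{e\}$ be nonempty and symmetric, possibly infinite. We study the hard-core subshifts
\[
X_S=\{x\in[0,1]^\Gamma: x_gx_{gs}=0\text{ for all }g\in\Gamma,\ s\in S\},
\qquad
Y_S=X_S\cap\{0,1\}^\Gamma,
\]
under the action $(hx)_g=x_{h^{-1}g}$. For $\sigma:\Gamma\to\Sym(V)$ and finite $S$, let $\cG_{\sigma,S}$ be the graph on $V$ that joins $v$ to $\sigma(s)v$ for each $s\in S$. Let $\alpha(\cG_{\sigma,S})$ be its independence number. For a sofic approximation $\Sigma=(\sigma_n:\Gamma\to\Sym(V_n))_n$ put
\[
q_\Sigma(S)=\inf_{S'}\ \limsup_{n\to\infty}\frac{\alpha(\cG_{\sigma_n,S'})}{|V_n|},
\]
where $S'$ runs over the nonempty finite symmetric subsets of $S$. If $S$ is finite, the infimum is attained at $S'=S$.

We begin with a formula that Li and Liu proved for free generators and homomorphic approximations \cite[Theorem 1.1]{LL26}. Our proof adapts theirs.

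\begin{theorem}[Dimension formula]\label{thm:formula}
Let $\rho_0(x,y)=|x_e-y_e|$. For all $\Gamma$, $S$ and $\Sigma$ as above,
\[
\mdim_\Sigma(X_S)=\underline{\mdim}_{\Sigma,\mathrm M}(X_S,\rho_0)
=\overline{\mdim}_{\Sigma,\mathrm M}(X_S,\rho_0)=q_\Sigma(S).
\]
\end{theorem}

One always has $0\le q_\Sigma(S)\le1/2$. The next definition asks for the whole of this range.

\begin{definition}\label{def:full}
A sofic group $\Gamma$ has \emph{full dependence} if the following hold.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item For some $S$, the values of $\mdim_\Sigma(X_S)$ as $\Sigma$ varies form the interval $[0,1/2]$.
\item For every $0<\varepsilon<1/2$ there is a finite $S$ such that $X_S$ is topologically mixing, $\mdim_\Sigma(X_S)>0$ for every $\Sigma$, and every number in $[\varepsilon,1/2]$ occurs as $\mdim_\Sigma(X_S)$.
\item For some finite $S$, the mixing subshift of finite type $Y_S$ has two different positive sofic entropies.
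\end{enumerate}
\end{definition}

Our main theorem applies to every infinite sofic group.

\begin{theorem}[Amenability criterion]\label{thm:lamp}
Let $G$ be a countably infinite sofic group and let $\Gamma=(\Z/2\Z)\wr G$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is amenable.
\item For every continuous action of $\Gamma$ on a compact metrizable space $X$, the value $\mdim_\Sigma(X)$ is independent of $\Sigma$.
\item For every such action, the value $h_\Sigma(X)$ is independent of $\Sigma$.
\end{enumerate}
If $G$ is not amenable, then $\Gamma$ has full dependence.
\end{theorem}

The group $\Gamma$ is an extension of $G$ by a locally finite abelian group, so it is amenable exactly when $G$ is. Theorem~\ref{thm:lamp} covers torsion groups, groups without free subgroups, and sofic groups $G$ without finite quotients. In particular, there are groups without non-abelian free subgroups that have full dependence: take for $G$ a non-amenable residually finite torsion group \cite{Ers08}.

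Our second result settles the question for the acting group itself in a large class.

\begin{theorem}[Dichotomy for linear groups]\label{thm:linear}
Let $R$ be a finitely generated subring of $\overline{\Q}$, and let $\Gamma\le\GL_d(R)$ be infinite. If $\Gamma$ is amenable, then sofic mean dimension and topological sofic entropy of its actions are independent of the sofic approximation. Otherwise $\Gamma$ has full dependence.
\end{theorem}

This includes every infinite finitely generated subgroup of $\GL_d(\overline{\Q})$. Examples are $\SL_d(\Z)$ for $d\ge2$ and its infinite subgroups, surface groups, and infinite finitely generated Coxeter groups. To our knowledge, neither Theorem~\ref{thm:lamp} nor Theorem~\ref{thm:linear} was known before.

These results stop short of a full converse to the theorems for amenable groups. We do not know whether $(\Z/2\Z)\wr G$ can be replaced by $G$ for every non-amenable sofic group $G$. We also do not treat linear groups over other fields.

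We now describe the proofs. As in \cite{LL26}, one approximation is bipartite and gives the value $1/2$. The work lies in constructing an approximation with no large independent sets.

For the lamplighter group, start from any sofic approximation of $G$ on a set $V$. The usual models of the wreath product (see \cite{Pau11,HS18}) have a separate lamp for each point of $V$. They are bipartite, because one can count the lit lamps modulo $2$. We instead let the lamp at $v$ add a random vector $\varphi(v)$ in $(\Z/2\Z)^r$, where $r$ is tiny compared with $|V|$. Each nontrivial character of $(\Z/2\Z)^r$ then gives independent random signs on $V$.

By Kesten's theorem, averaging over a suitable finite part of a non-amenable group sends every bounded function on $V$ close to one subspace of dimension $o(|V|)$. So there are only subexponentially many essentially different averages, and random signs are nearly orthogonal to all their squares at once. A Hoffman-type ratio bound then shows that independent sets are small.

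For linear groups, we compare congruence quotients of large prime level with their product with one fixed congruence quotient. The spectral input is the theorem of Salehi Golsefidy and Varj\'u \cite{SGV12}. Using expansion to exclude a finite factor is an idea familiar from \cite{AE12,Car15}. The closest statement we know is \cite[Example 5.3]{Dich26}, where congruence quotients of $\operatorname{PGL}_4(\Z)$ give a sequence whose independence ratios do not converge.

Section~\ref{sec2} fixes notation. Section~\ref{sec3} proves Theorem~\ref{thm:formula} and reduces full dependence to a statement about graphs. Theorem~\ref{thm:lamp} is proved in Section~\ref{sec4}, and Theorem~\ref{thm:linear} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Sofic approximations}

A \emph{sofic approximation} of a countable group $\Gamma$ is a sequence of maps $\sigma_n:\Gamma\to\Sym(V_n)$, with $V_n$ finite and $|V_n|\to\infty$, such that
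\begin{enumerate}[label=\textup{(\roman*)}]
\item for all $g,h\in\Gamma$, the permutations $\sigma_n(gh)$ and $\sigma_n(g)\sigma_n(h)$ agree outside a set of size $o(|V_n|)$;
\item for all $g\ne e$, the permutation $\sigma_n(g)$ has $o(|V_n|)$ fixed points.
\end{enumerate}
By (i), any fixed word in the permutations $\sigma_n(g)^{\pm1}$ agrees with $\sigma_n$ of the corresponding group element outside a set of size $o(|V_n|)$. We do not assume that the $\sigma_n$ are homomorphisms.

\subsection{Sofic mean dimension and sofic metric mean dimension}

Let $\Gamma$ act continuously on a compact metrizable space $X$, and let $\rho$ be a continuous pseudometric on $X$. For $\sigma:\Gamma\to\Sym(V)$, finite $F\subseteq\Gamma$ and $\delta>0$, the microstate space $\Map(\rho,F,\delta,\sigma)$ consists of the maps $\psi:V\to X$ satisfying
\[
\frac1{|V|}\sum_{v\in V}\rho\bigl(\psi(\sigma(h)v),h\psi(v)\bigr)^2\le\delta^2
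\qquad(h\in F).
\]
For a finite open cover $\mathcal W$ of a compact space, $D(\mathcal W)$ is the least integer $k$ such that some finite open refinement of $\mathcal W$ has multiplicity at most $k+1$. With $\rho$ a compatible metric,
\[
\mdim_\Sigma(X)=\sup_{\cU}\ \inf_{F,\delta}\ \limsup_{n\to\infty}
\frac{D\bigl(\cU^{V_n}|_{\Map(\rho,F,\delta,\sigma_n)}\bigr)}{|V_n|},
\]
where $\cU$ runs over the finite open covers of $X$.

Now suppose that $\rho$ is \emph{dynamically generating}, which means that $\sup_g\rho(gx,gy)>0$ whenever $x\ne y$. Let $N_\varepsilon(\rho,F,\delta,\sigma)$ be the largest number of microstates whose pairwise distances $\max_v\rho(\psi(v),\psi'(v))$ all exceed $\varepsilon$. Put
\[
h^\varepsilon_\Sigma(\rho)=\inf_{F,\delta}\ \limsup_{n\to\infty}\frac{\log N_\varepsilon(\rho,F,\delta,\sigma_n)}{|V_n|}.
\]
The topological sofic entropy is $h_\Sigma(X)=\sup_{\varepsilon>0}h^\varepsilon_\Sigma(\rho)$, for any such $\rho$ \cite{KL13}. The lower and upper limits of $h^\varepsilon_\Sigma(\rho)/|\log\varepsilon|$ as $\varepsilon\downarrow0$ are denoted by $\underline{\mdim}_{\Sigma,\mathrm M}(X,\rho)$ and $\overline{\mdim}_{\Sigma,\mathrm M}(X,\rho)$.

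We use three known facts. First, by \cite[Proposition 4.5 and Theorem 6.1]{Li13},
\begin{equation}\label{eq:comparison}
\mdim_\Sigma(X)\le\underline{\mdim}_{\Sigma,\mathrm M}(X,\rho)
\end{equation}
for every dynamically generating continuous pseudometric $\rho$. The other two are the following.

\begin{theorem}[\cite{Li13,KL13}]\label{thm:amenable}
If $\Gamma$ is countably infinite and amenable, then for every $\Sigma$ the values $\mdim_\Sigma(X)$ and $h_\Sigma(X)$ equal the classical mean dimension and topological entropy of the action.
\end{theorem}

\begin{lemma}[Lebesgue; see {\cite[Lemma 3.2]{LW00}}]\label{lem:lebesgue}
The cover $\cV=\{[0,2/3),(1/3,1]\}$ of $[0,1]$ satisfies $D(\cV^m)=m$ for all $m\ge1$.
\end{lemma}

\subsection{Action graphs}

A set $I\subseteq V$ is \emph{independent} in $\cG_{\sigma,S}$ if $I\cap\sigma(s)I=\varnothing$ for all $s\in S$. In particular, $I$ contains no vertex with a loop.

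\begin{lemma}\label{lem:trivial}
If $S$ is finite, then $\alpha(\cG_{\sigma,S})\le|V|/2$ for every $\sigma$, and $q_\Sigma(S)\ge1/(2|S|+1)$ for every $\Sigma$.
\end{lemma}

\begin{proof}
The first bound holds because $I$ and $\sigma(s)I$ are disjoint and have the same size. For the second, only $o(|V_n|)$ vertices carry loops, and every vertex has at most $2|S|$ neighbours. Choose vertices without loops greedily.
\end{proof}

For real functions on a finite set $V$ we use the normalized inner product $\langle f,f'\rangle=|V|^{-1}\sum_vf(v)f'(v)$ and its norm. A permutation $\pi$ acts as the orthogonal operator $\pi f=f\circ\pi^{-1}$. Thus $I$ is independent exactly when
\begin{equation}\label{eq:indep}
\langle\sigma(s)1_I,1_I\rangle=0\qquad(s\in S).
\end{equation}

\section{Properties of the hard-core systems}\label{sec3}

In this section $\Gamma$ is a countable sofic group and $S\subseteq\Gamma\setminus\{e\}$ is nonempty and symmetric. The pseudometric $\rho_0$ is dynamically generating on $X_S$ and on $Y_S$.

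\subsection{Topological mixing}

\begin{proposition}\label{prop:mixing}
If $S$ is finite, then $X_S$ and $Y_S$ are topologically mixing.
\end{proposition}

\begin{proof}
Let $U,U'$ be open sets containing points $x,x'$. Choose a finite $W\subseteq\Gamma$ such that agreeing with $x$ on $W$ forces membership in $U$, and likewise for $x'$ and $U'$. For all but finitely many $g$, the set $g^{-1}W$ is disjoint from $W\cup WS$. For such $g$, put $z_w=x_w$ and $z_{g^{-1}w}=x'_w$ for $w\in W$, and put $z=0$ elsewhere. Then $z$ satisfies all hard-core constraints, $z\in U$ and $gz\in U'$.
\end{proof}

\subsection{Topological lower bound}

Since $\sigma_n$ need not be a homomorphism, pullback names need not lie in $X_S$. We cut them off outside a finite window.

\begin{lemma}[Cubes of microstates]\label{lem:cube}
Fix $\Sigma$, a continuous pseudometric $\rho$ on $X_S$, a finite $F\subseteq\Gamma$ and $\delta>0$. There are sets $I_n\subseteq V_n$ with
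\[
\limsup_{n\to\infty}\frac{|I_n|}{|V_n|}\ge q_\Sigma(S)
\]
and, for all large $n$, continuous maps $z\mapsto\Phi_z$ from $[0,1]^{I_n}$ to $\Map(\rho,F,\delta,\sigma_n)$ such that
\[
\Phi_z(v)_e=z_v\quad(v\in I_n),\qquad \Phi_z(v)_e=0\quad(v\notin I_n).
\]
If $z\in\{0,1\}^{I_n}$, then $\Phi_z$ takes values in $Y_S$.
\end{lemma}

\begin{proof}
Choose a finite set $W\ni e$ such that two points of $X_S$ that agree on $W$ are at $\rho$-distance less than $\delta/2$. Put $W'=W\cup F^{-1}W$. Let $S'\subseteq S$ be a nonempty finite symmetric set containing $S\cap(W')^{-1}W'$.

Write $\sigma=\sigma_n$. Call $v\in V_n$ \emph{good} if $\sigma(e)v=v$ and
\begin{align*}
\sigma(g^{-1})\sigma(h)v&=\sigma(g^{-1}h)v &&(g\in W,\ h\in F),\\
\sigma(s^{-1})\sigma(g^{-1})v&=\sigma((gs)^{-1})v &&(g\in W',\ s\in S').
\end{align*}
All but $o(|V_n|)$ vertices are good. Let $I_n$ be the set of good vertices in a largest independent set of $\cG_{\sigma,S'}$. Then $\limsup_n|I_n|/|V_n|=q_\Sigma(S')\ge q_\Sigma(S)$.

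Extend $z\in[0,1]^{I_n}$ by zero to $V_n$, and define
\[
\Phi_z(v)_g=
\begin{cases}
z_{\sigma(g^{-1})v},& v\text{ good and }g\in W',\\
0,&\text{otherwise}.
\end{cases}
\]
This depends continuously on $z$ and has the stated identity coordinates.

We check that $\Phi_z(v)\in X_S$. We may assume that $v$ is good and that $g,gs\in W'$ with $s\in S$. Then $s\in S'$. The two coordinates at $g$ and $gs$ are $z_u$ and $z_{\sigma(s^{-1})u}$, where $u=\sigma(g^{-1})v$. One of them vanishes, since $I_n$ is independent.

Finally, let $h\in F$ and suppose that $v$ and $\sigma(h)v$ are both good. For $g\in W$ we have $h^{-1}g\in W'$, and
\[
\Phi_z(\sigma(h)v)_g=z_{\sigma(g^{-1}h)v}=\Phi_z(v)_{h^{-1}g}=(h\Phi_z(v))_g.
\]
Hence $\rho(\Phi_z(\sigma(h)v),h\Phi_z(v))<\delta/2$ outside a set of $o(|V_n|)$ vertices that does not depend on $z$. As $\rho$ is bounded, every $\Phi_z$ is a microstate once $n$ is large.
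\end{proof}

\begin{proposition}[Lower bounds]\label{prop:lower}
For every $\Sigma$,
\[
\mdim_\Sigma(X_S)\ge q_\Sigma(S),\qquad h_\Sigma(Y_S)\ge q_\Sigma(S)\log2.
\]
\end{proposition}

\begin{proof}
Let $\cU$ consist of the sets $\{x_e<2/3\}$ and $\{x_e>1/3\}$. Apply Lemma~\ref{lem:cube} with a compatible metric. The nonempty members of the pullback of $\cU^{V_n}$ under $z\mapsto\Phi_z$ are exactly the members of $\cV^{I_n}$. Pulling back a cover cannot increase $D$, so Lemma~\ref{lem:lebesgue} gives
\[
D\bigl(\cU^{V_n}|_{\Map(\rho,F,\delta,\sigma_n)}\bigr)\ge|I_n|.
\]
This proves the first bound. For the second, take $\rho=\rho_0$. The $2^{|I_n|}$ microstates $\Phi_z$ with $z\in\{0,1\}^{I_n}$ are at pairwise distance $1$.
\end{proof}

\subsection{Metric upper bound}

The next lemma is the threshold argument of \cite{LL26}.

\begin{lemma}\label{lem:threshold}
Let $S'\subseteq S$ be finite and symmetric, let $\psi\in\Map(\rho_0,S',\delta,\sigma)$ take values in $X_S$, and let $\varepsilon>0$. The set $B=\{v:\psi(v)_e\ge\varepsilon\}$ satisfies
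\[
|B|\le\alpha(\cG_{\sigma,S'})+|S'|\delta^2\varepsilon^{-2}|V|.
\]
\end{lemma}

\begin{proof}
Fix $s\in S'$ and let $B_s=\{v\in B:\sigma(s)v\in B\}$. If $v\in B_s$, the hard-core constraint gives $(s\psi(v))_e=\psi(v)_{s^{-1}}=0$. Hence $\rho_0(\psi(\sigma(s)v),s\psi(v))\ge\varepsilon$. It follows that $|B_s|\le\delta^2\varepsilon^{-2}|V|$. The set $B\setminus\bigcup_{s\in S'}B_s$ is independent.
\end{proof}

Write $H(t)=-t\log t-(1-t)\log(1-t)$.

\begin{proposition}[Upper bounds]\label{prop:upper}
For every $\Sigma$,
\[
\overline{\mdim}_{\Sigma,\mathrm M}(X_S,\rho_0)\le q_\Sigma(S),\qquad h_\Sigma(Y_S)\le H(q_\Sigma(S)).
\]
\end{proposition}

\begin{proof}
Fix a nonempty finite symmetric $S'\subseteq S$ and $0<\varepsilon<1$. To a microstate $\psi$ attach the set $B$ of Lemma~\ref{lem:threshold} and the integers $\lfloor\psi(v)_e/\varepsilon\rfloor$ for $v\in B$. Each of these integers has at most $1/\varepsilon$ possible values. Two microstates with the same data are at distance less than $\varepsilon$. Therefore
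\[
\log N_\varepsilon(\rho_0,S',\delta,\sigma_n)\le|V_n|\log2+
\bigl(\alpha(\cG_{\sigma_n,S'})+|S'|\delta^2\varepsilon^{-2}|V_n|\bigr)|\log\varepsilon|.
\]
Letting $n\to\infty$ and then $\delta\to0$, and taking the infimum over $S'$, we obtain
\[
h^\varepsilon_\Sigma(\rho_0)\le\log2+q_\Sigma(S)|\log\varepsilon|.
\]
This proves the first bound.

For $Y_S$, two microstates with the same set $\{v:\psi(v)_e=1\}$ are at distance zero. By Lemma~\ref{lem:threshold}, this set has at most $\alpha(\cG_{\sigma_n,S'})+|S'|\delta^2|V_n|$ elements. A set of size $m$ has at most $\exp(mH(\min\{t,1/2\}))$ subsets of size at most $tm$. The second bound follows by taking the same limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Proposition~\ref{prop:lower}, inequality \eqref{eq:comparison} and Proposition~\ref{prop:upper},
\[
q_\Sigma(S)\le\mdim_\Sigma(X_S)\le\underline{\mdim}_{\Sigma,\mathrm M}(X_S,\rho_0)
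\le\overline{\mdim}_{\Sigma,\mathrm M}(X_S,\rho_0)\le q_\Sigma(S).\qedhere
\]
\end{proof}

\subsection{A criterion for full dependence}

Call $\Sigma$ \emph{bipartite for $S$} if each $V_n$ has a subset $I$ of size $|V_n|/2$ with $I\cap\sigma_n(s)I=\varnothing$ for all $s\in S$. The interpolation by disjoint unions in the next proof is the one noted in \cite[Remark 1]{ABL22}.

\begin{proposition}\label{prop:criterion}
Suppose that $\Gamma$ has sofic approximations $\Sigma_0$ and $\Sigma_1$ such that $q_{\Sigma_0}(S)=0$ and $\Sigma_1$ is bipartite for $S$. Then $\Gamma$ has full dependence.
\end{proposition}

\begin{proof}
For $0<t<1$, form $\Sigma_t$ by taking disjoint unions of copies of the $n$-th terms of $\Sigma_0$ and $\Sigma_1$. Choose the numbers of copies so that the proportion of vertices coming from $\Sigma_1$ tends to $t$. This is a sofic approximation.

Let $S'\subseteq S$ be nonempty, finite and symmetric. Independence numbers add over disjoint unions. By Lemma~\ref{lem:trivial}, each term of $\Sigma_1$ has independence ratio exactly $1/2$. Hence
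\begin{equation}\label{eq:interpolate}
q_{\Sigma_t}(S')=(1-t)q_{\Sigma_0}(S')+t/2\qquad(0\le t\le1).
\end{equation}
Taking the infimum over $S'$ gives $q_{\Sigma_t}(S)=t/2$. Theorem~\ref{thm:formula} and Lemma~\ref{lem:trivial} now give (D1).

Given $\varepsilon$, choose $S'$ with $q_{\Sigma_0}(S')\le\varepsilon$. Then (D2) for $S'$ follows from \eqref{eq:interpolate}, Theorem~\ref{thm:formula}, Lemma~\ref{lem:trivial} and Proposition~\ref{prop:mixing}. Finally, take $\varepsilon=1/10$. Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
0<h_{\Sigma_0}(Y_{S'})\le H(1/10)<0.33<\tfrac12\log2\le h_{\Sigma_1}(Y_{S'}),
\]
which is (D3).
\end{proof}

\section{A random sofic approximation of the lamplighter group}\label{sec4}

Let $G$ be a countable non-amenable sofic group. Fix any sofic approximation $(\tau_n:G\to\Sym(V_n))_n$. We may assume that $\tau_n(e)$ is the identity.

Elements of $\Gamma=(\Z/2\Z)\wr G$ are written $bg$, with $g\in G$ and $b\in\bigoplus_G\Z/2\Z$. The product is
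\[
(bg)(b'g')=(b+g\cdot b')gg',\qquad \supp(g\cdot b')=g\supp b'.
\]
Let $\ell$ be the lamp configuration with support $\{e\}$. The map $\kappa(bg)=|\supp b|\bmod2$ is a homomorphism from $\Gamma$ to $\Z/2\Z$. Put
\[
S_{\rm odd}=\kappa^{-1}(1).
\]

Let $\lambda$ be the left regular representation of $G$. Kesten's theorem \cite{Kes59} gives a finitely supported symmetric probability measure $\mu$ on $G$ with $\|\lambda(\mu)\|<1$. Taking convolution powers, we can make this norm as small as we like. For a finitely supported probability measure $\mu$, write
\[
A_{n,\mu}=\sum_g\mu(g)\tau_n(g).
\]
This operator on real functions on $V_n$ preserves averages. It increases neither the norm $\|\cdot\|$ nor the supremum norm.

\begin{lemma}[Averages are nearly low-dimensional]\label{lem:low}
Suppose that $\|\lambda(\mu)\|<\theta$. There are subspaces $U_n\subseteq\mathbb R^{V_n}$ with $\dim U_n=o(|V_n|)$ whose orthogonal projections $\Pi_n$ satisfy
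\[
\|(1-\Pi_n)A_{n,\mu}\|\le\theta.
\]
\end{lemma}

\begin{proof}
Write $A=A_{n,\mu}$. Let $U_n$ be spanned by the eigenvectors of $AA^*$ with eigenvalue larger than $\theta^2$. Then
\[
\|(1-\Pi_n)A\|^2=\|(1-\Pi_n)AA^*(1-\Pi_n)\|\le\theta^2.
\]

For fixed $k$, the operator $(AA^*)^k$ is a convex combination of words in the permutations $\tau_n(g)^{\pm1}$. The normalized trace of such a word is its proportion of fixed points. This tends to $1$ if the word is trivial in $G$, and to $0$ otherwise. Hence the normalized trace of $(AA^*)^k$ tends to the matrix coefficient of $(\lambda(\mu)\lambda(\mu)^*)^k$ at the identity, which is at most $\|\lambda(\mu)\|^{2k}$. Consequently
\[
\limsup_{n\to\infty}\frac{\dim U_n}{|V_n|}\le\left(\frac{\|\lambda(\mu)\|}{\theta}\right)^{2k}.
\]
Now let $k\to\infty$.
\end{proof}

The next estimate holds for all bounded functions simultaneously. It is important that the main error is proportional to $\|f\|^2$, because we will sum it over many Fourier modes.

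\begin{lemma}[Random signs against averages]\label{lem:signs}
Suppose that $\|\lambda(\mu)\|<\theta\le1$, and let $0<\eta\le1$. Let $\omega:V_n\to\{\pm1\}$ be uniformly random. With probability tending to $1$, every $f:V_n\to[-1,1]$ satisfies
\[
\bigl|\langle\omega\cdot A_{n,\mu}f,\ A_{n,\mu}f\rangle\bigr|\le3\theta\|f\|^2+6\eta.
\]
\end{lemma}

\begin{proof}
Take $U_n$ and $\Pi_n$ from Lemma~\ref{lem:low}. The unit ball of $U_n$ has an $\eta$-net $\mathcal N$ with
\[
|\mathcal N|\le(3/\eta)^{\dim U_n}=e^{o(|V_n|)}.
\]
For $u\in\mathcal N$, let $\bar u$ be obtained by replacing each value of $u$ by the nearest point of $[-1,1]$. By Hoeffding's inequality,
\[
\mathbb P\bigl(|\langle\omega\bar u,\bar u\rangle|>\eta\bigr)\le2e^{-\eta^2|V_n|/2}.
\]
So, with probability tending to $1$, we have $|\langle\omega\bar u,\bar u\rangle|\le\eta$ for all $u\in\mathcal N$. Assume that this holds.

Let $f:V_n\to[-1,1]$ and put $w=A_{n,\mu}f$. Then $|w|\le1$ and $\|w\|\le\|f\|\le1$. Choose $u\in\mathcal N$ with $\|\Pi_nw-u\|\le\eta$. Since $w$ takes values in $[-1,1]$,
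\[
\|w-\bar u\|\le\|w-u\|\le\theta\|f\|+\eta.
\]
Therefore
\begin{align*}
|\langle\omega w,w\rangle-\langle\omega\bar u,\bar u\rangle|
&=|\langle\omega(w-\bar u),w+\bar u\rangle|\\
&\le(\theta\|f\|+\eta)\bigl((2+\theta)\|f\|+\eta\bigr)\\
&\le3\theta\|f\|^2+5\eta.
\end{align*}
Adding $|\langle\omega\bar u,\bar u\rangle|\le\eta$ gives the claim.
\end{proof}

We now build the models of $\Gamma$. Let $M_r=(\Z/2\Z)^r$ and let $\varphi:V_n\to M_r$ be any map. For a lamp configuration $b$, put
\[
\varphi_b(v)=\sum_{h\in\supp b}\varphi(\tau_n(h^{-1})v).
\]
This is additive in $b$. Define $\sigma^\varphi:\Gamma\to\Sym(V_n\times M_r)$ by
\begin{equation}\label{eq:model}
\sigma^\varphi(bg)(v,a)=\bigl(\tau_n(g)v,\ a+\varphi_b(\tau_n(g)v)\bigr).
\end{equation}
In particular, $G$ moves only the first coordinate, and $\sigma^\varphi(\ell)(v,a)=(v,a+\varphi(v))$.

\begin{lemma}\label{lem:mult}
For $\gamma,\gamma'\in\Gamma$, the permutations $\sigma^\varphi(\gamma\gamma')$ and $\sigma^\varphi(\gamma)\sigma^\varphi(\gamma')$ differ on a proportion of points that tends to $0$ as $n\to\infty$, uniformly in $r$ and $\varphi$.
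\end{lemma}

\begin{proof}
Let $\gamma=bg$ and $\gamma'=b'g'$. All but $o(|V_n|)$ vertices $v$ satisfy $\tau_n(g)\tau_n(g')v=\tau_n(gg')v$ and
\[
\tau_n((gh)^{-1})\tau_n(gg')v=\tau_n(h^{-1})\tau_n(g')v\qquad(h\in\supp b').
\]
For such $v$ we have $\varphi_{g\cdot b'}(\tau_n(gg')v)=\varphi_{b'}(\tau_n(g')v)$. Both permutations then send $(v,a)$ to
\[
\bigl(\tau_n(gg')v,\ a+\varphi_b(\tau_n(gg')v)+\varphi_{b'}(\tau_n(g')v)\bigr).\qedhere
\]
\end{proof}

\begin{proposition}[No large independent sets]\label{prop:lamp}
The group $\Gamma$ has a sofic approximation $\Sigma_0$ with $q_{\Sigma_0}(S_{\rm odd})=0$.
\end{proposition}

\begin{proof}
For each $j\ge1$, choose a finitely supported probability measure $\mu_j$ on $G$ with $\|\lambda(\mu_j)\|<1/j$. List the nonzero lamp configurations as $b_1,b_2,\ldots$.

\emph{Choice of the models.} Fix $r\ge5$. We claim that for all large $n$ there is $\varphi:V_n\to M_r$ with the following two properties.
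\begin{enumerate}[label=\textup{(\alph*)}]
\item For $i\le r$, the function $\varphi_{b_i}$ vanishes on at most $|V_n|/r$ vertices.
\item For $j\le r$, every nontrivial character $\chi:M_r\to\{\pm1\}$ and every $f:V_n\to[-1,1]$,
\[
\bigl|\langle(\chi\circ\varphi)\cdot A_{n,\mu_j}f,\ A_{n,\mu_j}f\rangle\bigr|
\le\frac3j\|f\|^2+\frac{2^{-r}}r.
\]
\end{enumerate}

Choose $\varphi$ uniformly at random. For all but $o(|V_n|)$ vertices $v$, the points $\tau_n(h^{-1})v$ with $h\in\supp b_i$ are distinct. For those $v$, the element $\varphi_{b_i}(v)$ is uniform in $M_r$. By Markov's inequality and a union bound, (a) fails with probability at most $r^22^{-r}+o(1)$. Note that $r^22^{-r}<1$.

For each nontrivial $\chi$, the function $\chi\circ\varphi$ is uniform in $\{\pm1\}^{V_n}$. There are only finitely many pairs $(j,\chi)$, so Lemma~\ref{lem:signs} shows that (b) fails with probability $o(1)$. This proves the claim.

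Choose $n(r)\to\infty$ and maps $\varphi$ on $V_{n(r)}$ satisfying (a) and (b). Let $\sigma_r$ be the resulting maps \eqref{eq:model}, and let $\Sigma_0=(\sigma_r)_{r\ge5}$. By Lemma~\ref{lem:mult}, this sequence is asymptotically multiplicative. If $g\ne e$, then $\sigma_r(bg)$ moves the first coordinate of almost every point. If $g=e$ and $b=b_i$, then by (a) its proportion of fixed points is at most $1/r$ once $r\ge i$. So $\Sigma_0$ is a sofic approximation.

\emph{Independent sets.} Fix $j$. Put $K=\supp\mu_j$ and
\[
S_j=\{k^{-1}\ell k':k,k'\in K\}.
\]
This is a finite symmetric subset of $S_{\rm odd}$. Let $r\ge\max\{j,5\}$ and let $I$ be a largest independent set in $\cG_{\sigma_r,S_j}$. Write $f=1_I$, and let $\beta_r$ be the density of $I$. Let $A=A_{n(r),\mu_j}$ act in the first coordinate. By asymptotic multiplicativity and \eqref{eq:indep},
\begin{equation}\label{eq:zero}
\langle\sigma_r(\ell)Af,Af\rangle
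=\sum_{k,k'\in K}\mu_j(k)\mu_j(k')\langle\sigma_r(k)^{-1}\sigma_r(\ell)\sigma_r(k')f,f\rangle=o(1)
\end{equation}
as $r\to\infty$.

Expand $f$ in the second coordinate as $f(v,a)=\sum_\chi f_\chi(v)\chi(a)$. Each $f_\chi$ is real and satisfies $|f_\chi|\le1$. Moreover $\sum_\chi\|f_\chi\|^2=\beta_r$, and the coefficient $f_1$ of the trivial character has average $\beta_r$. The permutation $\sigma_r(\ell)$ multiplies the coefficient of $\chi$ by $\chi\circ\varphi$. Using (b), we get
\begin{align*}
\langle\sigma_r(\ell)Af,Af\rangle
&=\|Af_1\|^2+\sum_{\chi\ne1}\langle(\chi\circ\varphi)\cdot Af_\chi,Af_\chi\rangle\\
&\ge\beta_r^2-\frac3j\beta_r-\frac1r.
\end{align*}
Comparison with \eqref{eq:zero} gives $q_{\Sigma_0}(S_j)=\limsup_r\beta_r\le3/j$. Since $j$ is arbitrary, $q_{\Sigma_0}(S_{\rm odd})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lamp}]
If $G$ is amenable, so is $\Gamma$. Then (ii) and (iii) follow from Theorem~\ref{thm:amenable}.

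Suppose that $G$ is not amenable, and take $\Sigma_0=(\sigma_r)_r$ from Proposition~\ref{prop:lamp}. Add a coordinate in $\Z/2\Z$, and let $\gamma\in\Gamma$ act by
\[
(u,i)\longmapsto(\sigma_r(\gamma)u,\ i+\kappa(\gamma)).
\]
This defines a sofic approximation $\Sigma_1$. The set $\{i=0\}$ shows that it is bipartite for $S_{\rm odd}$. By Proposition~\ref{prop:criterion}, $\Gamma$ has full dependence. In particular, both (ii) and (iii) fail.
\end{proof}

The proof shows that passing from $\Sigma_0$ to its double cover $\Sigma_1$ raises the mean dimension of $X_{S_{\rm odd}}$ from $0$ to $1/2$.

\section{Congruence sofic approximations of linear groups}\label{sec5}

Let $\Gamma\le\GL_d(R)$ be non-amenable, with $R$ as in Theorem~\ref{thm:linear}. The ring $R$ lies in $\mathcal O_k[1/q_0]$ for some number field $k$ and some integer $q_0\ge1$. By restriction of scalars, we may assume that
\[
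\Gamma\le\GL_m(\Z[1/q_0]).
\]
All primes below are assumed not to divide $q_0$. We write $\pi_p$ for reduction modulo $p$. An element $g\ne e$ lies in $\ker\pi_p$ for only finitely many $p$. Hence the left translation actions of $\Gamma$ on the groups $\pi_p(\Gamma)$ form a sofic approximation as $p\to\infty$. Call it $\Sigma_0$.

We use the following case of \cite[Theorem 1]{SGV12}.

\begin{theorem}[Salehi Golsefidy--Varj\'u]\label{thm:sgv}
Let $N\le\GL_m(\Z[1/q_0])$ be generated by a finite symmetric set $T$. Suppose that the identity component of the Zariski closure of $N$ is perfect. Then the Cayley graphs of $\pi_p(N)$ with respect to $\pi_p(T)$ form a family of expanders.
\end{theorem}

\begin{lemma}\label{lem:perfect}
The group $\Gamma$ contains a finitely generated non-abelian free group $\Lambda$ whose Zariski closure has perfect identity component.
\end{lemma}

\begin{proof}
By the Tits alternative in characteristic zero \cite{Tit72}, $\Gamma$ contains non-abelian free groups. Among the finitely generated ones, choose $\Lambda$ so that its Zariski closure $\mathbf H$ has the least dimension. The commutator subgroup of $\Lambda\cap\mathbf H^\circ$ contains a free group of rank two. The closure of that group lies in the closed subgroup $[\mathbf H^\circ,\mathbf H^\circ]$. By minimality, $\dim[\mathbf H^\circ,\mathbf H^\circ]=\dim\mathbf H^\circ$. As $\mathbf H^\circ$ is connected, it is perfect.
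\end{proof}

We next find a parity that is visible modulo one fixed prime and invisible modulo all large primes. We use two classical theorems on linear groups (see \cite{Weh73}).
\begin{itemize}
\item By Zassenhaus's theorem, solvable subgroups of $\GL_m$ over any field have derived length bounded in terms of $m$.
\item By Jordan's theorem, there is $J=J(m)$ such that every subgroup of $\GL_m(\F_p)$ of order prime to $p$ has an abelian subgroup of index at most $J$.
\end{itemize}

\begin{lemma}[A parity invisible at large primes]\label{lem:parity}
Let $\Lambda$ be as in Lemma~\ref{lem:perfect}. There are a prime $p_0$ and an element $t\in\Lambda$ such that $\pi_{p_0}(t)$ has order two and, with $N=\Lambda\cap\ker\pi_{p_0}$,
\[
\pi_p(t)\in\pi_p(N)\qquad\text{for all sufficiently large primes }p.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_1$ be the intersection of all subgroups of $\Lambda$ of index at most $J$. It has finite index, so $\Lambda_2=[\Lambda_1,\Lambda_1]$ is a non-abelian free group.

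Suppose that every $\pi_p(\Lambda_2)$ had odd order. These groups would be solvable by the Feit--Thompson theorem \cite{FT63}, and of bounded derived length by Zassenhaus's theorem. Then $\Lambda_2$ would be solvable, which is false. So there are $p_0$ and $t\in\Lambda_2$ such that $\pi_{p_0}(t)$ has order two.

Let $p>|\pi_{p_0}(\Lambda)|$ and put $P=\pi_p(\Lambda)$. The group
\[
Q=P/\pi_p(N)
\]
is a quotient of $\Lambda/N$, so its order is prime to $p$. Hence a Sylow $p$-subgroup $P_0$ of $P$ lies in $\pi_p(N)$. By the Frattini argument, the normalizer of $P_0$ in $P$ maps onto $Q$. By the Schur--Zassenhaus theorem, $P_0$ has a complement $C$ in this normalizer. The group $C$ has order prime to $p$ and maps onto $Q$.

By Jordan's theorem, $C$ has an abelian subgroup of index at most $J$, and so does $Q$. The preimage of that subgroup of $Q$ in $\Lambda$ contains $\Lambda_1$. Therefore $\Lambda_2$ has trivial image in $Q$. In particular, $\pi_p(t)\in\pi_p(N)$.
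\end{proof}

Fix $p_0$, $t$ and $N$ as in Lemma~\ref{lem:parity}, and put $S=tN$. Since $N$ is normal in $\Lambda$, $t\notin N$ and $t^2\in N$, the set $S$ is symmetric and does not contain $e$.

\begin{proposition}\label{prop:linear}
One has $q_{\Sigma_0}(S)=0$.
\end{proposition}

\begin{proof}
The group $N$ has finite index in $\Lambda$. So it is finitely generated, and its Zariski closure has the same identity component as that of $\Lambda$. Let $T$ be a finite symmetric generating set of $N$. Write $\sigma_p$ for the action of $\Gamma$ on $\pi_p(\Gamma)$, and put
\[
A_p=\frac12+\frac1{2|T|}\sum_{g\in T}\sigma_p(g).
\]
This operator is self-adjoint and nonnegative. Let $E_p$ be the orthogonal projection onto the $N$-invariant functions on $\pi_p(\Gamma)$.

Every $N$-orbit in $\pi_p(\Gamma)$ is a copy of $\pi_p(N)$. By Theorem~\ref{thm:sgv} and Cheeger's inequality, there is $0<c<1$, independent of $p$, such that
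\[
\|A_p^j-E_p\|\le(1-c)^j\qquad(j\ge1).
\]
By Lemma~\ref{lem:parity}, $\sigma_p(t)E_p=E_p$ for all large $p$.

Fix $j$. Let $K$ be the set of products of at most $j$ elements of $T$, including $e$. Put $S_j=tK\cup(tK)^{-1}$, a finite symmetric subset of $S$. Let $I$ be a nonempty independent set in $\cG_{\sigma_p,S_j}$, of density $\beta$, and let $f=1_I$. The operator $\sigma_p(t)A_p^j$ is a convex combination of the $\sigma_p(s)$ with $s\in S_j$. So, for large $p$, equation \eqref{eq:indep} gives
\[
0=\langle\sigma_p(t)A_p^jf,f\rangle
\ge\|E_pf\|^2-(1-c)^j\|f\|^2
\ge\beta^2-(1-c)^j\beta.
\]
Hence $q_{\Sigma_0}(S_j)\le(1-c)^j$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The amenable case is Theorem~\ref{thm:amenable}. In the non-amenable case, keep the notation above. Let $\Sigma_1$ consist of the diagonal left translation actions of $\Gamma$ on $\pi_p(\Gamma)\times\pi_{p_0}(\Gamma)$, for $p\to\infty$. This is a sofic approximation.

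Every $s\in S$ acts on the second factor as the same fixed-point-free involution, namely translation by $\pi_{p_0}(t)$. Choose a set $B\subseteq\pi_{p_0}(\Gamma)$ containing one point from each orbit of this involution. Then $\pi_p(\Gamma)\times B$ has density $1/2$ and is disjoint from its image under every $s\in S$. So $\Sigma_1$ is bipartite for $S$. By Propositions~\ref{prop:linear} and~\ref{prop:criterion}, $\Gamma$ has full dependence.
\end{proof}

\end{document}
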